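\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}

\newcommand{\W}{\mathrm{W}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\paraACup}{\text{\normalfont para-}\mathrm{AC}^{0\uparrow}}
\newcommand{\PLang}[1]{\text{\normalfont p-\textsc{#1}}}

\title{On the Strictness of the W-Hierarchy\\ Under Constant-Depth Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The W- and A-hierarchies sort parameterized problems by the quantifier
prefixes of the formulas that describe them. Prefixes can be misleading,
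since techniques like color coding trade whole blocks of quantifiers for a
bounded number of variables and some arithmetic. We prove, without any
complexity assumption, that no technique of this kind collapses two levels.
Both hierarchies are strict under Turing reductions computed by nonuniform
circuits of size $f(k)\cdot n^{O(1)}$ and depth $f(k)$, and the syntactic
inclusions are the only ones that hold between their levels. In particular,
constant-depth circuits for $k$-dominating set need size $n^{\Omega(k)}$ even
when they have gates that detect cliques of any fixed size. The proof rests on
a lifting theorem that uses $k$ hash functions to hide the inputs of a Boolean
function in a random table.
\end{abstract}

\section{Introduction}

To gauge the difficulty of a parameterized problem, one commonly writes down
formulas for its slices and inspects their quantifier prefixes. For instance,
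the sentences
\begin{align}
  \alpha_k &= \textstyle\exists x_1\cdots\exists x_k \bigwedge_{i<j} Ex_ix_j,\\
  \beta_k  &= \textstyle\exists x_1\cdots\exists x_k\,\forall y \bigvee_{i}(x_i=y\lor Ex_iy),\\
  \gamma_k &= \textstyle\exists x_1\cdots\exists x_k\,\forall y_1\cdots\forall y_k
              \bigl(\bigwedge_{i<j}Ey_iy_j\to\bigvee_{i,j}x_i=y_j\bigr)
\end{align}
say that a graph has a $k$-clique, that $k$ vertices dominate it, and that $k$
vertices meet all of its $k$-cliques. One long block of quantifiers puts the
first problem in $\W[1]$. An additional short block gives $\W[2]$, and an
additional long block gives $\A[2]$. It is a founding conjecture of
parameterized complexity that such differences in syntax reflect differences
in complexity~\cite{DF95,FG06}. A proof for general fpt-reductions would imply
$\mathrm P\neq\mathrm{NP}$.

There is reason to be cautious about prefixes. Bannach and Tantau~\cite{BT19}
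showed that color coding~\cite{AYZ95} removes arbitrarily long blocks of what
they call weak quantifiers, leaving first-order formulas with arithmetic and a
bounded number of variables. They also showed that such formulas capture the
class $\paraACup$ of problems with uniform circuits of size $f(k)\cdot n^{O(1)}$
and depth $f(k)$, and they asked for more liberal elimination rules.
Rossman's lower bound~\cite{Ros08} implies that no rule will bring $\alpha_k$
down to a bounded number of variables. It does not say whether a rule could
turn $\beta_k$ into $\alpha_k$, or remove some other alternation. We answer
this question for all levels of both hierarchies.

\paragraph*{Our Contributions I: The Hierarchies Are Strict.}
Let $\Sigma^\ell_t$ contain the problems described by sentences with $t$
alternating quantifier blocks, of which only the first $\ell$ may grow with
the parameter. The classes $\Sigma^1_t$ and $\Sigma^t_t$ define $\W[t]$ and
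$\A[t]$. A \emph{constant-depth reduction} is a nonuniform $\paraACup$ circuit
family with oracle gates. Thus it can evaluate formulas with a bounded number
of variables and arbitrary numerical predicates, ask adaptive queries, and
raise the parameter by any function of~$k$.

\begin{theorem}\label{thm-main}
Let $1\le\ell\le t$ and $1\le\ell'\le t'$. Every problem in $\Sigma^\ell_t$
has a constant-depth reduction to some problem in $\Sigma^{\ell'}_{t'}$ if,
and only if, $\ell\le\ell'$ and $t\le t'$.
\end{theorem}

Hence, when the classes are defined by these reductions, or by any more
restrictive ones, we have
\[
  \W[1]\subsetneq\W[2]\subsetneq\W[3]\subsetneq\cdots
  \qquad\text{and}\qquad
  \A[1]\subsetneq\A[2]\subsetneq\A[3]\subsetneq\cdots.
\]
Moreover, $\W[t+1]\not\subseteq\A[t]$ and $\A[2]\not\subseteq\W[t]$ hold for
all~$t$. We also show that $\PLang{dominating-set}$ does not reduce to
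$\PLang{clique}$, and that the W-hierarchy remains strict if one defines it by
weighted Fagin definability. All lower bounds have the form $n^{\Omega(k)}$.

\paragraph*{Our Contributions II: A Lifting Theorem for Oracle Circuits.}
The depth hierarchy for circuits~\cite{Sip83,Has86} does not give
Theorem~\ref{thm-main}, because the reduction may be far deeper than the
formula that it is supposed to simplify. Its weakness is its size: it cannot
try out all values of $k$ variables. An oracle gate can, but has few
alternations. We exploit both weaknesses at once. The inputs of a Boolean
function $F$ are stored in a large table, at positions chosen by $k$ hash
functions, and the problem is to decide whether some choice makes $F$ true.
Theorem~\ref{thm-lift} shows that a small oracle circuit of \emph{any}
constant depth for this problem yields a \emph{single} circuit with $t$ layers
that tells satisfying inputs of $F$ from random ones.

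\paragraph*{Our Contributions III: Functions That Resist Tests.}
It remains to find functions for which such a circuit does not exist. Trees of
NOR gates serve to bound the number of blocks (Theorem~\ref{thm-tree}). To
bound the number of long blocks, we attach a search for Reed--Solomon
codewords to each leaf (Theorem~\ref{thm-code}).

\paragraph*{Related Work.}
The closest earlier work is by Dawar and He~\cite{DH09}, who studied the
W-hierarchy under logical reductions. They showed that the hierarchy of
weighted Fagin definable problems is strict under quantifier-free reductions
and collapses under unrestricted slicewise first-order reductions. They also
introduced the reductions with a bounded number of variables that lie between
these extremes. Corollary~\ref{cor-fagin} settles this intermediate case.
Bottesch~\cite{Bot18} gave oracle evidence for strictness in a machine model.
The lower bounds of Rossman~\cite{Ros08}, Li et al.~\cite{LRR17}, and Chen and
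Flum~\cite{CF16} separate $\W[1]$-complete problems from small constant-depth
circuits, but do not compare two hard problems. Chen et al.~\cite{CFH17} prove
a hierarchy theorem for quantifier rank inside $\text{para-}\mathrm{AC}^0$.
On restricted inputs, prefixes can be irrelevant: all first-order properties
are fixed-parameter tractable on monadically dependent graph
classes~\cite{DMT26}, and have circuits of depth $f(k)+O(\log n)$ and size
$f(k)\cdot n^{O(1)}$ on classes of bounded expansion~\cite{PST18}.

We use several known ideas. Counting the sets on which a gate is sensitive,
and passing to fan-in two, are due to Rossman~\cite{Ros08,Ros18}.
Lemma~\ref{lem-junta} plays the part of the Kindler--Safra
theorem~\cite{KS04}, but has an elementary proof. Detecting the errors of an
approximation by a shallow circuit is an idea of Braverman~\cite{Bra10}.
Theorem~\ref{thm-tree} adapts the random projections of H\aa stad et
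al.~\cite{HRST17}, analyzed by Razborov's encoding method~\cite{Raz95}. Our
hash positions are assembled digit by digit, much like Feige's partition
systems~\cite{Fei98}.

\paragraph*{Organization of this Paper.}
Section~\ref{sec-def} fixes the classes and the reductions. The lifting
theorem is proved in Section~\ref{sec-lift}, and the functions to which we
apply it are built in Section~\ref{sec-resist}. Section~\ref{sec-app} derives
Theorem~\ref{thm-main} and its consequences for natural problems.

\section{Describing Problems and Reductions}\label{sec-def}

\paragraph*{Logical Terminology.}
Signatures are finite and relational. A \emph{parameterized problem} $Q$ is an
isomorphism-closed set of pairs $(\mathcal A,k)$, where $k\in\mathbb N$ and
$\mathcal A$ is a finite structure over a fixed signature. A computable family
$(\phi_k)_{k\in\mathbb N}$ of sentences \emph{describes} $Q$ if
$(\mathcal A,k)\in Q$ is equivalent to $\mathcal A\models\phi_k$.

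For $1\le\ell\le t$, we put $Q$ in $\Sigma^\ell_t$ if there are a number $u\ge1$
and a describing family of prenex sentences with the following shape. Each
sentence has $t$ alternating blocks, possibly empty, the first of which is
existential, and every block after the $\ell$th has at most $u$ variables. The
closures of $\Sigma^1_t$ and $\Sigma^t_t$ under fpt-reductions are $\W[t]$ and
$\A[t]$, and the remaining classes correspond to the A-matrix of Flum and
Grohe~\cite{DFR98,FG05,FG06}. These facts only explain the names; our proofs
do not use them.

\paragraph*{Parameterized Circuits.}
Structures are given to circuits as truth tables. An \emph{oracle gate} for a
problem $Q'$ is labeled by numbers $k'$ and $M$. It reads $M$ bits that specify
a universe inside $\{1,\dots,M\}$, together with tables for the relations, and
tells whether the resulting structure $\mathcal B$ satisfies
$(\mathcal B,k')\in Q'$.

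\begin{definition}
A \emph{constant-depth reduction} from $Q$ to $Q'$ consists of a constant $c$,
a function $f$, and, for all $n$ and $k$, a circuit that decides
$(\mathcal A,k)\in Q$ for the structures with universe $\{1,\dots,n\}$. The
circuit has depth at most $f(k)$ and at most $f(k)\cdot n^c$ wires. It may use
constants, NOT gates, AND and OR gates of unbounded fan-in, and oracle gates
for $Q'$ with $k'\le f(k)$.
\end{definition}

No uniformity is required. Many-one reductions in $\paraACup$ are a special
case, and so are first-order interpretations with a bounded number of
variables.

\paragraph*{Tests.}
From now on, $k\ge4$ is a fixed even number, $q$ is a prime tending to
infinity, and $N=q^k$. Constants may depend on $k$ and $t$, but not on $q$, and
\emph{polynomial} means $q^{O(1)}$. Our functions, circuits, and distributions
are really sequences indexed by~$q$.

\begin{definition}
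A \emph{junta} is a Boolean function that depends on a constant number of its
inputs. A \emph{small circuit} is an oracle-free circuit of constant depth with
$O(N^{k/200})$ wires. Let $\mathfrak B$ be either of these two kinds of
functions. A \emph{$\Sigma_t$-test over $\mathfrak B$} is a polynomial-size
circuit with $t$ alternating layers of OR and AND gates of positive fan-in,
with an OR gate at the top, whose lowest layer is fed by functions
from~$\mathfrak B$.
\end{definition}

The constants hidden in this definition are arbitrary, but are the same for all
$q$ and for all functions feeding a test. We may choose the worst test for
each $q$. Hence an $o(1)$ bound that holds for all tests holds uniformly once
these constants are fixed.

The $\Sigma_t$-tests over $\mathfrak B$ are closed under polynomial
disjunctions and under substituting juntas for inputs. They are closed under
conjunction with a junta, since the junta can be added to every function that
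feeds the lowest layer. The negation of a child of the top gate is again a
$\Sigma_t$-test. OR gates and NOT gates are $\Sigma_t$-tests of their inputs,
and we express AND gates through them.

\begin{lemma}\label{lem-gates}
Let $Q'\in\Sigma^\ell_t$ with bound $u$ on the short blocks. An oracle gate for
$Q'$ with constant $k'$ and polynomial $M$ is a $\Sigma_t$-test over juntas. If
$M^{ut}=O(N^{k/200})$, it is also a $\Sigma_\ell$-test over small circuits.
\end{lemma}

\begin{proof}
Relativize $\phi_{k'}$ to the universe bits, which does not change its prefix.
Turn each block into a layer of OR or AND gates. Every instance of the
quantifier-free part reads a constant number of bits. For the second statement,
note that each subcircuit for the last $t-\ell$ blocks has $O(M^{ut})$ wires.
\end{proof}

The only external result on circuits that we need is the following standard
consequence of the switching lemma, obtained by applying it once per layer.

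\begin{fact}[\cite{Has86}]\label{fact-switch}
Fix constants $\varepsilon,K>0$, a constant depth, and a polynomial size bound.
There is a constant $r$ such that the following holds for large $q$ and all
oracle-free circuits of that depth and size with one output. Independently,
leave each input free with probability $q^{-\varepsilon}$, and otherwise fix it
to a uniformly random bit. Then the restricted function depends on more than
$r$ inputs with probability at most $q^{-K}$.
\end{fact}

\section{Hiding a Function From Oracle Circuits}\label{sec-lift}

For a distribution $\nu$ and a Boolean function $A$, we write $\nu(A)$ for the
probability that $A$ is true. Random bits have \emph{bias} $\rho$ if they are
independent and each is $1$ with probability~$\rho$.

\begin{definition}\label{def-resist}
A function $F\colon\{0,1\}^Y\to\{0,1\}$ with $|Y|\le q$ \emph{resists}
$\Sigma_t$-tests over $\mathfrak B$ if there are a distribution $\nu$ of bias
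$\rho\in[1/q,1/2]$ and a distribution $\mu$ on $F^{-1}(1)$ such that
\begin{enumerate}
\item $\nu(F)=q^{-\omega(1)}$, and
\item $\mu(A)\le\nu(A)+o(1)$ for every $\Sigma_t$-test $A$ over $\mathfrak B$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex-nor}
Let $a=\lfloor q^\gamma\rfloor$ with $0<\gamma\le1/3$, and let $F_1$ be the NOR
of $a^3$ bits. Let $\nu$ have bias $a^{-2}$ and let $\mu$ be concentrated on
the all-zero input. Then $\nu(F_1)\le e^{-a}$. If an OR of juntas on $w$
variables each accepts the all-zero input, then one of the juntas does, and it
accepts with probability at least $1-wa^{-2}$ under $\nu$. So $F_1$ resists
$\Sigma_1$-tests over juntas.
\end{example}

Identify $Y$ with a subset of the field $\F_q$. A \emph{table} $T$ assigns a
bit to every \emph{cell} $(y,z)\in Y\times\F_q^k$. A \emph{seed} is a
polynomial over $\F_q$ of degree less than $k$, so there are $N$ seeds. A tuple
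$x_1,\dots,x_k$ of seeds defines the \emph{pointer}
$\pi(y)=(x_1(y),\dots,x_k(y))$, which \emph{selects} the cell $(y,\pi(y))$ in
each row $y$. The \emph{lift} of $F$ is
\[
  F^{\uparrow}(T)=\textstyle\bigvee_{\pi}F\bigl((T(y,\pi(y)))_{y\in Y}\bigr),
\]
where $\pi$ ranges over the pointers of all $N^k$ seed tuples.

\begin{theorem}\label{thm-lift}
Let $F$ resist $\Sigma_t$-tests over $\mathfrak B$. Then, for large $q$, the
function $F^\uparrow$ is not computed by a circuit of constant depth with
$O(N^{k/8})$ gates, each of which is a $\Sigma_t$-test over $\mathfrak B$ of
its inputs.
\end{theorem}

The idea is as follows. We fill the table with noise and pick a random
pointer. As long as the selected cells also contain noise, each gate behaves
like a junta in these cells. The statement that these juntas fail to describe
the computation can be checked by a single $\Sigma_t$-test. This test rarely
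accepts under $\nu$, so it rarely accepts under $\mu$. The circuit therefore
does not notice when we plant a solution.

\subsection{Active Sets}

Let $h$ be a function on bit strings, not necessarily Boolean-valued. A set $S$
of input positions is \emph{active for $h$ at $T$} if the function obtained by
fixing all positions outside $S$ as in $T$ depends on every position in $S$.
This property does not depend on the values of $T$ inside $S$. Observe that a
union of sets that are active at $T$ is active at $T$.

Call $h$ \emph{shallow} if it has polynomially many inputs and $O(\log q)$
output bits, and is computed by an oracle-free circuit of constant depth and
polynomial size. Any polynomial is allowed here.

\begin{lemma}\label{lem-count}
Let $h$ be shallow and let $T$ have bias $0<\rho\le1/2$. For constants $j\ge1$
and $\varepsilon>0$ and for large $q$, the expected number of active sets of
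size $j$ is at most $(q^\varepsilon/\rho)^j$.
\end{lemma}

\begin{proof}
Generate $T$ in three steps. First, fix each position to $0$ with probability
$1-2\rho$. Second, apply the restriction of Fact~\ref{fact-switch}, with free
probability $q^{-\varepsilon/2}$, to the remaining positions. Third, fill the
free positions with uniform bits.

A given set $S$ of size $j$ is entirely free with probability
$(2\rho q^{-\varepsilon/2})^j$. This event is independent of the values of $T$
outside $S$, and hence of whether $S$ is active. If $E$ is the expectation in
the lemma, then the expected number of active sets of size $j$ that are
entirely free is therefore $(2\rho q^{-\varepsilon/2})^jE$.

The restricted function depends on every member of such a set. Let $h$ have
$I$ inputs. By Fact~\ref{fact-switch}, applied to all output bits with a large
$K$, the restricted function depends on only $O(\log q)$ inputs, except with
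probability $I^{-j}$. Thus
$(2\rho q^{-\varepsilon/2})^jE\le O(\log q)^j+1\le q^{\varepsilon j/2}$.
\end{proof}

\subsection{Juntas in the Selected Cells}

For the rest of this section, let $\nu$, $\mu$, and $\rho$ be as in
Definition~\ref{def-resist}. Let $T$ be a table of bias $\rho$ and let $\pi$ be
the pointer of an independent, uniformly random seed tuple. The values of $\pi$
on any $k$ rows are independent and uniform. So any $j\le k$ given cells are
all selected with probability at most $N^{-j}$. For $b\in\{0,1\}^Y$, let
$T[\pi,b]$ arise from $T$ by writing $b$ into the selected cells.

\begin{lemma}\label{lem-junta}
For every shallow function $h$ on tables there are functions $J_{T,\pi}$ on
$\{0,1\}^Y$, each depending on at most $k/2$ bits, such that for an independent
$b\sim\nu$ we have
\[
  \Pr\bigl[J_{T,\pi}(b)\neq h(T[\pi,b])\bigr]=O(qN^{-k/4}).
\]
\end{lemma}

\begin{proof}
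Call a table \emph{calm} if no set $S$ of selected cells with $k/2<|S|\le k$ is
active at it. Apply Lemma~\ref{lem-count} with $\varepsilon=1$ and note that
$q/\rho\le q^2\le N^{1/2}$. It follows that $T$ fails to be calm with
probability at most $\sum_{j>k/2}N^{-j/2}\le N^{-k/4}$.

For a calm table $T$, let $U(T)$ be the union of all active sets of at most
$k/2$ selected cells. Form this union one set at a time. Every partial union
is active, and its size grows by at most $k/2$ in each step. By calmness, the
size never exceeds $k/2$. So $U(T)$ is active and $|U(T)|\le k/2$. Let
$J_{T,\pi}(b)$ be the value of $h$ after writing the corresponding bits of $b$
into the cells of $U(T)$ only. If $T$ is not calm, let $J_{T,\pi}$ be constant.

\begin{claim*}
If two calm tables $T$ and $T'$ differ in a single selected cell $i$, then
$J_{T,\pi}=J_{T',\pi}$.
\end{claim*}

\begin{proof}
Let $U=U(T)$. We show that $T$ and $T'$ induce the same function on the cells
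of $U$. This is clear if $i\in U$. Otherwise, the set $U\cup\{i\}$ is not
active at $T$, by calmness and the definition of $U$. The function that $T$
induces on $U\cup\{i\}$ depends on all cells of $U$, so it does not depend on
$i$, as required. In particular, $U$ is active at $T'$, and so
$U\subseteq U(T')$. By symmetry, $U=U(T')$.
\end{proof}

Now pass from $T$ to $T[\pi,b]$ by overwriting one selected cell at a time.
Each of the $|Y|+1\le q+1$ tables on this path has bias $\rho$ and is
independent of $\pi$. So all of them are calm, except with probability
$(q+1)N^{-k/4}$. In that case the claim gives
$J_{T,\pi}(b)=J_{T[\pi,b],\pi}(b)=h(T[\pi,b])$.
\end{proof}

\subsection{Proof of the Lifting Theorem}

\begin{proof}[Proof of Theorem~\ref{thm-lift}]
Suppose that such a circuit exists.

\subparagraph*{Predicting the Gates.}
Write each gate $g$ as an OR of tests $A_{g,1},A_{g,2},\dots$ of its inputs,
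namely the children of its top gate. On a given table, let $h_g$ be the least
$r$ such that $A_{g,r}$ is true, and let $h_g=0$ if there is none. The function
$h_g$ is shallow, since every gate expands to a polynomial-size circuit of
constant depth.

Fix $T$ and $\pi$, and let $J_g$ be the function that Lemma~\ref{lem-junta}
provides for $h_g$. The \emph{predicted value} of $g$ on $b\in\{0,1\}^Y$ is $1$
if $J_g(b)>0$, and $0$ otherwise. The predicted value of an input cell is its
value in $T[\pi,b]$. All predicted values are juntas in $b$.

\subparagraph*{A Test for Wrong Predictions.}
Let $\tilde A_{g,r}(b)$ be the result of evaluating $A_{g,r}$ on the predicted
values of the inputs of $g$. Let $B_{T,\pi}(b)$ be true if one of the following
holds:
\begin{enumerate}
\item for some $g$ we have $J_g(b)=0$, although some $\tilde A_{g,r}(b)$ is true;
\item for some $g$ we have $J_g(b)=r>0$, although $\tilde A_{g,r}(b)$ is false;
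\item the predicted value of the output gate is $1$.
\end{enumerate}
By the closure properties from Section~\ref{sec-def}, $B_{T,\pi}$ is a
$\Sigma_t$-test over $\mathfrak B$, with constants that do not depend on $T$ and
$\pi$. Note that the second item negates a single child of the top gate of
$g$, and not all of $g$. This is the reason for predicting $h_g$ rather than
just the value of $g$.

If $B_{T,\pi}(b)$ is false, then induction along the circuit shows that all
predicted values are the true values on $T[\pi,b]$. In particular, the circuit
rejects $T[\pi,b]$.

\subparagraph*{From Noise to Planted Solutions.}
First let $b\sim\nu$. By Lemma~\ref{lem-junta}, we have $J_g(b)=h_g(T[\pi,b])$
for all $g$, except with probability $O(N^{k/8}\cdot qN^{-k/4})=o(1)$. When
these equalities hold, the first two items are false. The table $T[\pi,b]$ has
bias $\rho$, so it satisfies $F^\uparrow$ with probability at most
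$N^k\nu(F)=o(1)$. Thus the third item is also false with probability $1-o(1)$.
Altogether, $\Exp_{T,\pi}\,\nu(B_{T,\pi})=o(1)$.

Since $F$ resists tests, we get $\Exp_{T,\pi}\,\mu(B_{T,\pi})=o(1)$. So for
$b\sim\mu$ the circuit rejects $T[\pi,b]$ with probability $1-o(1)$. But
$F(b)=1$, and hence $F^\uparrow(T[\pi,b])=1$, a contradiction.
\end{proof}

\section{Functions That Resist Tests}\label{sec-resist}

Both of our constructions replace the inputs of a function that is already
known to resist tests by gadgets. They are analyzed by means of the following
observation.

\begin{lemma}\label{lem-transfer}
Let $F$ resist $\Sigma_t$-tests over juntas via $\nu$ and $\mu$. Let $\Phi$ be a
random map from the inputs of $F$ to the inputs of a function $F'$ such that
$F'\circ\Phi=F$ always holds. Suppose that for an independent $b\sim\nu$ the
distribution of $\Phi(b)$ has total variation distance $o(1)$ from a
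distribution $\nu'$. Let $\mu'$ be the distribution of $\Phi(b)$ for
$b\sim\mu$.

Then $\mu'$ is supported on $F'^{-1}(1)$. Moreover, $\mu'(A)\le\nu'(A)+o(1)$
holds for every $A$ such that $A\circ\Phi$ is, with probability $1-o(1)$, a
$\Sigma_t$-test over juntas with fixed constants.
\end{lemma}

\begin{proof}
The first statement is immediate. For the second,
$\mu'(A)=\Exp\,\mu(A\circ\Phi)\le\Exp\,\nu(A\circ\Phi)+o(1)\le\nu'(A)+o(1)$.
\end{proof}

\subsection{Trees of NOR Gates}

\begin{theorem}\label{thm-tree}
For every $t\ge1$ there is a tree $F_t$ of NOR gates, with distinct variables
at its leaves and all leaves at depth $t$, that resists $\Sigma_t$-tests over
juntas. Its number $n_t$ of leaves and the bias $p_t$ of its distribution
$\nu_t$ satisfy $n_t\le q^{1/200}$, $p_t\ge1/n_t$, and $n_tp_t^2=o(1)$.
\end{theorem}

\begin{proof}
We start with $F_1$ from Example~\ref{ex-nor}, where $n_1=a^3$ and
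$p_1=a^{-2}$, and proceed by induction. We will have $n_{t+1}=an_t^3$. So for
any given final depth, a sufficiently small $\gamma$ ensures the bound on the
number of leaves.

\subparagraph*{Adding a Layer.}
Replace each leaf of $F_t$ by a \emph{group} of $a$ new NOR gates, called
\emph{blocks}, all of which become children of the leaf's parent. Each block
has $m=n_t^2$ new leaves. A block is \emph{empty} if all its leaves are $0$.
Thus $F_{t+1}$ is $F_t$ applied to the bits that tell which groups contain an
empty block.

Choose $p=p_{t+1}$ so that the probability $\delta=(1-p)^m$ of a block being
empty satisfies $1-(1-\delta)^a=p_t$. Then $\nu_{t+1}(F_{t+1})=\nu_t(F_t)$ and
$p_t/a\le\delta\le2p_t/a$. It follows that $1/(2m)\le p=O(\log a)/m$. This
gives $p\ge1/n_{t+1}$ and $n_{t+1}p^2=O(a\log^2a)/n_t=o(1)$.

\subparagraph*{A Random Projection.}
Let $\kappa$ arise from the distribution of bias $p$ on $\{0,1\}^m$ by
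multiplying the probability of the zero vector by $p$ and renormalizing. Since
$p\le1/2$, we have
\begin{equation}\label{eq-kappa}
  \kappa(\xi')\ge\kappa(\xi)/2\quad\text{whenever $\xi'\le\xi$ coordinatewise.}
\end{equation}
Independently, each block $i$ draws $\xi_i\sim\kappa$ and becomes \emph{live}
with probability $\theta=a^{-1/2}$. Every live block has a \emph{switch}. If
the switch is on, all leaves of the block are $0$. If it is off, or if the
block is not live, the leaves are set to $\xi_i$.

\begin{claim*}
Fix constants $w$ and $e$. A DNF of width $w$ in the leaves depends on more
than $2^e$ switches with probability $O(\theta^e)$.
\end{claim*}

\begin{proof}
Let $\omega$ denote the outcome of the random choices. Call a variable
\emph{free} if it lies in a live block and is $1$ in $\xi_i$. All other
variables are fixed by $\omega$. We may assume that no term contains a variable
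with both signs.

Consider the following decision tree. In each round, it takes the first term
that is not falsified by the fixed variables, and rejects if there is none. If
this term has no free variable, it accepts. Otherwise, it queries the switches
of all blocks in which the term has a free variable, which fixes these blocks
completely. It suffices to bound the probability that some path makes at least
$e$ queries. Call $\omega$ \emph{bad} in this case.

For a bad $\omega$, choose such a path and cut it after the round that contains
the $e$th query. Let $\tau_1,\dots,\tau_r$, with $r\le e$, be the terms of its
rounds, and let $S_1,\dots,S_r$ be the sets of queried blocks. Define
$\omega^*$ as follows. Every block $i\in S_j$ ceases to be live, and in $\xi_i$
we change to $0$ those variables that were free in round $j$ and occur negated
in $\tau_j$. By \eqref{eq-kappa}, we have
$\Pr[\omega]\le(4\theta)^e\Pr[\omega^*]$.

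For each round, record which literals of $\tau_j$ had a free variable and what
the answers for their blocks were. There are at most $(3^w+1)^e$ such records.
We show that $\omega^*$ and the record determine $\omega$. Suppose that
$S_1,\dots,S_{j-1}$ and their original vectors $\xi_i$ have been recovered.
In $\omega^*$, overwrite these blocks by the values they have on the path. All
variables that were fixed at the start of round $j$ are now fixed to the same
values, so the terms before $\tau_j$ are falsified. The term $\tau_j$ is not,
because its free variables have been set so as to satisfy it. This identifies
$\tau_j$. The record then yields $S_j$, the original vectors of its blocks, and
the answers.

Hence the bad outcomes have total probability at most $(3^w+1)^e(4\theta)^e$.
\end{proof}

\subparagraph*{Applying the Projection.}
Some $\xi_i$ is zero with probability at most
$an_t\cdot2p\delta\le4n_tp_tp=o(1)$. Some group has no live block with
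probability at most $n_t(1-\theta)^a=o(1)$. Condition on neither of these
happening, and choose one live block uniformly from each group. For an input
$b$ of $F_t$, let $\Phi(b)$ be obtained by turning on the switch of the chosen
block in exactly those groups whose bit in $b$ is $1$. All other switches stay
off. Then $F_{t+1}\circ\Phi=F_t$.

Let $b\sim\nu_t$. In $\Phi(b)$ the groups are independent. A group has no empty
block with probability $1-p_t$, and otherwise has exactly one, at a uniformly
random place. The other blocks are independent and have bias $p$, conditioned
on not being empty. The distribution $\nu_{t+1}$ differs from this only in that
a group may have several empty blocks, which happens with probability at most
$(a\delta)^2\le4p_t^2$. So the total variation distance is at most
$4n_tp_t^2=o(1)$.

Finally, let $A$ be a $\Sigma_{t+1}$-test over juntas. Each of the polynomially
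many gates in its lowest layer is a DNF of constant width or the negation of
one. Apply the claim with a sufficiently large constant $e$. With probability
$1-o(1)$, also after the conditioning, all these gates become juntas in $b$.
Then $A\circ\Phi$ is a $\Sigma_t$-test over juntas, and
Lemma~\ref{lem-transfer} completes the induction.
\end{proof}

\subsection{Trees With Codewords at the Leaves}

A small circuit can evaluate $F_t$. To resist tests over small circuits, we
make each leaf hard to read. Let $d=k^2$ and let $s$ be a prime with
$\sqrt q\le s\le2\sqrt q$. Note that a small circuit has $O(s^{d/100})$ wires.

A \emph{sheet} is a matrix of bits with $4d$ \emph{lines}, indexed by fixed
distinct points of $\F_s$, and with $s$ columns, indexed by $\F_s$. A
\emph{codeword} is the set of positions $(x,f(x))$, one in each line, for a
polynomial $f$ over $\F_s$ of degree less than $d$. A sheet \emph{contains} a
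codeword if it is $1$ on all its positions. Let $G_t$ arise from $F_t$ by giving
each leaf its own sheet and setting the leaf to $1$ if that sheet contains a
codeword. For large $q$, the function $G_t$ has $4dsn_t\le q$ inputs.

\begin{theorem}\label{thm-code}
The function $G_t$ resists $\Sigma_t$-tests over small circuits.
\end{theorem}

\begin{proof}
Write $p=p_t$ and recall that $1/p\le n_t\le s^{1/100}$ and $n_tp^2=o(1)$.

\subparagraph*{Choosing the Noise.}
Let $Z$ count the codewords in a sheet of bias $\rho\ge1/s$, so that
$\Exp Z=s^d\rho^{4d}$. Two distinct codewords share fewer than $d$ positions,
and at most $\binom{4d}{i}s^{d-i}$ codewords share exactly $i<d$ positions with
a given one. Therefore
\[
  \Exp[Z(Z-1)]\le\Exp Z\cdot\sum_{i<d}\binom{4d}{i}s^{d-i}\rho^{4d-i}
  =O\bigl((\Exp Z)^2\bigr).
\]
We have $\Exp Z-\Exp[Z(Z-1)]\le\Pr[Z\ge1]\le\Exp Z$. By continuity, we can
choose $\rho$ with $\Pr[Z\ge1]=p$ and $p\le\Exp Z\le2p$. Then
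$s^{-1/3}\le\rho\le s^{-1/4}$. Let $\nu'$ give bias $\rho$ to all inputs of
$G_t$. We have $\nu'(G_t)=\nu_t(F_t)=q^{-\omega(1)}$.

\subparagraph*{Planting Codewords.}
Independently for every leaf, draw a sheet of bias $\rho$ conditioned on $Z=0$,
and draw a uniformly random codeword. Let $\xi$ be the collection of all these
sheets, and call the positions of the drawn codewords \emph{marked}. For an
input $b$ of $F_t$, let $\Phi(b)$ arise from $\xi$ by setting the marked
positions to $1$ in the sheets whose bit in $b$ is $1$. Then
$G_t\circ\Phi=F_t$.

Planting a random codeword in an unconditioned sheet yields a distribution with
density $Z/\Exp Z$ relative to the noise. It gives probability $O(p)$ to
$Z\ge2$, and so does the noise conditioned on $Z\ge1$. Conditioned on $Z=1$, the
two distributions agree. So they have total variation distance $O(p)$.
Conditioning on $Z=0$ before planting adds at most $p$ to this distance. For
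$b\sim\nu_t$, we plant in a given sheet with probability $p$. Hence each sheet
of $\Phi(b)$ has distance $O(p^2)$ from the noise, and $\Phi(b)$ has distance
$O(n_tp^2)=o(1)$ from $\nu'$.

A test contains polynomially many small circuits. By
Lemma~\ref{lem-transfer}, the theorem therefore follows from the next claim,
applied with a large constant $e$.

\begin{claim*}
Let $R$ be a small circuit and let $e\ge1$ be a constant. Except with
probability $O(s^{-e})$, the function $R\circ\Phi$ depends on at most $4ed$
bits.
\end{claim*}

To prove the claim, replace each gate of $R$ by a tree of binary gates. The
result has $O(s^{d/100})$ nodes, and each of them computes a shallow function.
For a node $g$ and a set $C$ of at most $4ed$ positions, let $g^C$ be the
function that lists the values of $g$ under all ways of overwriting $C$. It is
shallow as well.

\subparagraph*{Good Sheets.}
Call $\xi$ \emph{good} if the following holds for all such $g$ and $C$ and for
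all sets $S$ of $j$ lines, from any sheets, with $1\le j\le d/2$. Among the
$s^j$ ways of choosing one position in each line of $S$, at most $s^{j/2}$ give
a set that is active for $g^C$ at $\xi$.

Fix $g$, $C$, and $S$, and let $X$ be the number of these active sets. Fix the
sheets that do not meet $S$ arbitrarily. For the moment, let the other sheets,
of which there are at most $j$, have bias $\rho$ without any conditioning. For
a constant $r$, the power $X^r$ counts $r$-tuples of active sets. The union of
such a tuple is an active set of size at most $rj$, and each union arises from
a constant number of tuples. Lemma~\ref{lem-count} with $\varepsilon=1/30$ gives
$\Exp X^r=O(s^{0.4rj})$, since $q^{1/30}/\rho\le s^{0.4}$. By Markov's
inequality, $\Pr[X>s^{j/2}]=O(s^{-0.1r})$. Conditioning $j$ sheets on $Z=0$
increases this by a factor of at most $(1-p)^{-j}=O(1)$.

There are polynomially many triples $(g,C,S)$ and $r$ is arbitrary. So $\xi$ is
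good except with probability $O(s^{-e})$. We fix a good $\xi$, and only the
codewords remain random.

\subparagraph*{Exposing Lines.}
Regard each node as a function of the bits at the marked positions, with all
other bits fixed as in $\xi$. Since a line has exactly one marked position, we
may say that a node depends on a line. We grow a set $U$ of \emph{exposed}
lines, starting with $U=\emptyset$.

If every node depends on at most $d/4$ lines outside $U$, we stop. Otherwise,
let $g$ be the first node, in topological order, for which this fails, and let
$S$ be the set of lines outside $U$ on which $g$ depends. An input node depends
on at most one line and any other node has at most two predecessors, so
$d/4<|S|\le d/2$. We add $S$ to $U$. If a sheet now has more than $d/2$ exposed
lines, we expose all its $4d$ lines. This ends the round. After $i$ rounds we
have $|U|\le8\cdot id/2=4id$.

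Consider one of the first $e$ rounds, and let $C$ be the set of marked
positions in the lines exposed before it. The node $g$ depends on no lines
other than these and the lines of $S$. Hence the marked positions of $S$ form
an active set for $g^C$ at $\xi$.

Now fix a possible sequence $(g_1,S_1),\dots,(g_e,S_e)$. It determines the
exposed lines in every round. Each sheet that meets $S_i$ has at most $d/2$
lines exposed before round $i$ and at most $d/2$ lines in $S_i$. The values of
a random codeword on any $d$ lines are independent and uniform. So, given the
marked positions in all previously exposed lines, the marked positions in $S_i$
are uniform. As $\xi$ is good, they form an active set with probability at most
$s^{-|S_i|/2}$. Whether they do is determined by the lines exposed after round
$i$, so these bounds multiply over the rounds.

There are $4dn_t\le s^{1/50}$ lines, and $d\ge16$. Summing over all sequences,
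the process performs $e$ rounds with probability at most
\[
  \Bigl(O(s^{d/100})\cdot\sum_{j>d/4}s^{j/50-j/2}\Bigr)^{e}
  \le\bigl(O(s^{-0.11d})\bigr)^e\le s^{-e}.
\]
If it stops earlier, the output of $R$ depends on at most $4(e-1)d+d/4\le4ed$
lines. Then $R\circ\Phi$ depends only on the bits of the sheets containing
these lines. This proves the claim and the theorem.
\end{proof}

\section{Strict Hierarchies and Natural Problems}\label{sec-app}

\subsection{Describing the Lifted Functions}

We encode a table $T$ for $F_t^\uparrow$ as a structure. Its elements are the
pairs $(i,x)$ of an index $i\in\{1,\dots,k\}$ and a seed $x$, the cells of the
table, and the nodes of the tree. There are $n\le N^2$ of them for large $q$.
The structure has the following relations.
\begin{itemize}
\item $D$ holds for two pairs $(i,x)$ and $(i',x')$ if $i\ne i'$.
\item $H$ holds for a pair $(i,x)$ and a cell $(y,z)$ if $x(y)=z_i$.
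\item $R$ holds for the root, and $C$ is the child relation of the tree, with
  every leaf $y$ replaced by all cells of row $y$.
\item $T$ holds for the cells that contain a $1$.
\end{itemize}
Only the last relation depends on the table. Let
$\operatorname{one}(v)=Tv\land\bigwedge_{i=1}^kHx_iv$. For a formula $\psi$, put
\begin{align*}
  \phi_{k,t}[\psi]=\textstyle\exists x_1\cdots\exists x_k\exists v_0\bigl(
  &\textstyle\bigwedge_{i<j}Dx_ix_j\land Rv_0\land{}\\
  &\neg\exists v_1(Cv_0v_1\land\neg\exists v_2(Cv_1v_2\land\cdots
   \neg\exists v_t(Cv_{t-1}v_t\land\psi(v_t))\cdots))\bigr).
\end{align*}
The $D$-atoms force the $x_i$ to form a seed tuple, in some order. Then
$\operatorname{one}(v)$ says that $v$ is a selected cell containing a~$1$. So
$\phi_{k,t}[\operatorname{one}]$ holds if, and only if, $F_t^\uparrow(T)=1$. In
prenex form, it has one long block followed by $t$ single quantifiers. Hence
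the family $(\phi_{k,t}[\operatorname{one}])_{k\in\mathbb N}$ describes a
problem $P_t\in\Sigma^1_{t+1}$.

For $G_t^\uparrow$ we keep the leaves in the tree. The rows of the table are now
triples of a leaf, a line, and a column of its sheet. We add the elements of
$\F_s$, ternary relations for addition and multiplication, a predicate for the
$4d$ points that index the lines, and a relation that links each cell to the
triple of its row. We still have $n\le N^2$.

Let $\operatorname{word}(v)$ existentially quantify the coefficients of a
polynomial $f$ of degree less than $d$, the $4d$ distinct points $x$, the
intermediate results of computing each $f(x)$, and one cell $c_x$ for each
point. It states that $c_x$ lies in row $(v,x,f(x))$ and satisfies
$\operatorname{one}(c_x)$. Then $\phi_{k,t}[\operatorname{word}]$ expresses
$G_t^\uparrow(T)=1$. The new quantifiers join the block of $v_t$. So these
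sentences describe a problem $P'_t\in\Sigma^{t+1}_{t+1}$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $\ell\le\ell'$ and $t\le t'$, then
$\Sigma^\ell_t\subseteq\Sigma^{\ell'}_{t'}$ holds by definition. For the
converse, let $Q'\in\Sigma^{\ell'}_{t'}$ be arbitrary, with bound $u$ on the
short blocks.

Suppose that $t>t'$. Then $P_{t'}\in\Sigma^\ell_t$. Assume that $P_{t'}$ reduces
to $Q'$ with exponent $c$, and choose an even $k\ge\max\{4,16c\}$. Fix all
relations except $T$ as above. We obtain a constant-depth circuit for
$F_{t'}^\uparrow$ with $O(N^{2c})=O(N^{k/8})$ gates. By Lemma~\ref{lem-gates},
its gates are $\Sigma_{t'}$-tests over juntas. This contradicts
Theorems~\ref{thm-lift} and~\ref{thm-tree}.

Suppose that $\ell>\ell'$. Then $P'_{\ell'}\in\Sigma^\ell_t$. Assume that
$P'_{\ell'}$ reduces to $Q'$ with exponent $c\ge1$, and choose an even
$k\ge400cut'$. We obtain a constant-depth circuit for $G_{\ell'}^\uparrow$ with
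$O(N^{2c})$ wires. Every oracle gate has $M=O(N^{2c})$, so
$M^{ut'}=O(N^{k/200})$. By Lemma~\ref{lem-gates}, the gates are
$\Sigma_{\ell'}$-tests over small circuits. This contradicts
Theorems~\ref{thm-lift} and~\ref{thm-code}.
\end{proof}

\subsection{Dominating Set Versus Clique}

\begin{corollary}
For every even $k\ge4$, constant-depth circuits with $O(n^{k/16})$ wires cannot
decide whether an $n$-vertex graph has a dominating set of size at most $k$,
even with oracle gates for any fixed existential first-order sentences. In
particular, $\PLang{dominating-set}$ has no constant-depth reduction to
$\PLang{clique}$.
\end{corollary}

\begin{proof}
We turn a table for $F_1^\uparrow$ into a graph with at most $N^2$ vertices. For
each $i\in\{1,\dots,k\}$, the pairs $(i,x)$ form a clique, and $k+1$ guard
vertices are adjacent to exactly the vertices of this clique. Each cell $(y,z)$
is a vertex as well. It is adjacent to $(i,x)$ if $T(y,z)=0$ or $x(y)\ne z_i$.
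Thus every edge bit is a constant or a negated bit of $T$.

Because of the guards, a dominating set of size at most $k$ consists of one
vertex from each clique, that is, of a seed tuple. Such a set dominates
everything except the selected cells that contain a $1$. So a dominating set of
this size exists if, and only if, $F_1^\uparrow(T)=1$. Now apply
Lemma~\ref{lem-gates}, Example~\ref{ex-nor}, and Theorem~\ref{thm-lift}.
\end{proof}

Exhaustive search gives constant-depth circuits of size $n^{k+O(1)}$, so the
exponent is optimal up to a constant factor.

\subsection{Weighted Fagin Definability}

For a first-order formula $\psi(X)$ with a free relation variable $X$, the
problem $\PLang{wd}_\psi$ asks whether some relation $X$ of size $k$ satisfies
$\psi$. The class $\W[t]$ is often defined as the closure of these problems for
$\Pi_t$-formulas $\psi$, that is, for formulas with $t$ alternating blocks
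starting with a universal one~\cite{FG06}.

\begin{corollary}\label{cor-fagin}
For every $t\ge1$ there is a $\Pi_{t+1}$-formula $\chi$ such that
$\PLang{wd}_\chi$ has no constant-depth reduction to $\PLang{wd}_\psi$ for any
$\Pi_t$-formula $\psi$.
\end{corollary}

\begin{proof}
To get $\chi$ from $\phi_{k,t}[\operatorname{one}]$, let $X$ take the place of
$x_1,\dots,x_k$. State universally that distinct members of $X$ are related by
$D$, quantify the root universally, and replace $\bigwedge_iHx_iv$ by
$\forall x(Xx\to Hxv)$. The result is a $\Pi_{t+1}$-formula, and on our
structures the $k$th slice of $\PLang{wd}_\chi$ is $F_t^\uparrow$.

We show that an oracle gate for $\PLang{wd}_\psi$ with constant $k'$ can be
replaced by a constant-depth circuit with $O(M^{c'})$ wires, followed by a
$\Sigma_t$-test over juntas. Here $c'$ depends only on $\psi$. The corollary
then follows from Theorems~\ref{thm-lift} and~\ref{thm-tree} for large $k$. The
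test has an OR over all $X$ of size $k'$ at the top, and one layer for each of
the first $t-1$ blocks of $\psi$. It remains to make the last block a junta for
each fixed $X$ and each assignment $\bar v$ to the outer variables.

By negating, we may assume that this block is $\exists\bar y$. We treat the
disjuncts of its disjunctive normal form separately. In a disjunct, we branch
over the members $\bar e$ of $X$ that the positive $X$-atoms refer to. Each
$\bar y$ that agrees with $\bar e$ and satisfies the $X$-free literals defines a
set of boundedly many tuples, namely those occurring in the negative $X$-atoms.
We must decide whether one of these sets is disjoint from $X$.

For all $\bar v$ and $\bar e$ in parallel, and without knowing $X$, the circuit
builds a search tree of depth $k'$. A node has a set $Z$ of tuples, which is
empty at the root. It picks the first of our sets that is disjoint from $Z$, if
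there is one, and has a child $Z\cup\{z\}$ for each member $z$ of that set. If
some set is disjoint from $X$, then so is one of the picked sets: follow
children with $Z\subseteq X$ for as long as the picked set meets $X$. The tree
has constant size, and each level is computed in constant depth with
$O(M^{c'})$ wires. The circuit outputs, for every node, whether it picked a set
and which tuples belong to that set. For fixed $X$ and $\bar v$, only a constant
number of these bits matter.
\end{proof}

\section{Conclusion}

We have determined all inclusions between the levels of the W- and
A-hierarchies under constant-depth reductions. Color coding can eliminate long
quantifier blocks of a special form. In general, however, no rewriting with a
bounded number of variables can save even one block or make one long block
short, whatever numerical predicates it uses.

The result does not separate the classes under fpt-reductions. Our reductions
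cannot compute parities, and Lemma~\ref{lem-count} fails as soon as they can. A
natural next step is to allow modular counting gates. As far as we know, it is
open in that model even whether $\PLang{clique}$ itself has circuits of size
$f(k)\cdot n^{O(1)}$ and depth $f(k)$.

\begin{thebibliography}{99}\small

\bibitem{AYZ95} N. Alon, R. Yuster, and U. Zwick. Color-coding.
\emph{J. ACM} 42(4), 1995.

\bibitem{BT19} M. Bannach and T. Tantau. On the descriptive complexity of color
coding. arXiv:1901.03364, 2019.

\bibitem{Bot18} R. Bottesch. On W[1]-hardness as evidence for intractability.
\emph{MFCS}, 2018.

\bibitem{Bra10} M. Braverman. Polylogarithmic independence fools
$\mathrm{AC}^0$ circuits. \emph{J. ACM} 57(5), 2010.

\bibitem{CF16} Y. Chen and J. Flum. Some lower bounds in parameterized
$\mathrm{AC}^0$. \emph{MFCS}, 2016.

\bibitem{CFH17} Y. Chen, J. Flum, and X. Huang. Slicewise definability in
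first-order logic with bounded quantifier rank. \emph{CSL}, 2017.

\bibitem{DH09} A. Dawar and Y. He. Parameterized complexity classes under
logical reductions. \emph{MFCS}, 2009.

\bibitem{DF95} R. G. Downey and M. R. Fellows. Fixed-parameter tractability and
completeness I: Basic results. \emph{SIAM J. Comput.} 24(4), 1995.

\bibitem{DFR98} R. G. Downey, M. R. Fellows, and K. W. Regan. Descriptive
complexity and the W hierarchy. In \emph{Proof Complexity and Feasible
Arithmetics}, AMS, 1998.

\bibitem{DMT26} J. Dreier, N. M\"ahlmann, and S. Toru\'nczyk. First-order model
checking on monadically dependent graph classes. arXiv:2611.08143, 2026.

\bibitem{Fei98} U. Feige. A threshold of $\ln n$ for approximating set cover.
\emph{J. ACM} 45(4), 1998.

\bibitem{FG05} J. Flum and M. Grohe. Model-checking problems as a basis for
parameterized intractability. \emph{Log. Methods Comput. Sci.} 1(1), 2005.

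\bibitem{FG06} J. Flum and M. Grohe. \emph{Parameterized Complexity Theory}.
Springer, 2006.

\bibitem{Has86} J. H\aa stad. Almost optimal lower bounds for small depth
circuits. \emph{STOC}, 1986.

\bibitem{HRST17} J. H\aa stad, B. Rossman, R. A. Servedio, and L.-Y. Tan. An
average-case depth hierarchy theorem for Boolean circuits. \emph{J. ACM} 64(5),
2017.

\bibitem{KS04} G. Kindler and S. Safra. Noise-resistant Boolean functions are
juntas. Manuscript, 2004.

\bibitem{LRR17} Y. Li, A. Razborov, and B. Rossman. On the $\mathrm{AC}^0$
complexity of subgraph isomorphism. \emph{SIAM J. Comput.} 46(3), 2017.

\bibitem{PST18} M. Pilipczuk, S. Siebertz, and S. Toru\'nczyk. Parameterized
circuit complexity of model checking first-order logic on sparse structures.
arXiv:1805.03488, 2018.

\bibitem{Raz95} A. Razborov. Bounded arithmetic and lower bounds in Boolean
complexity. In \emph{Feasible Mathematics II}, Birkh\"auser, 1995.

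\bibitem{Ros08} B. Rossman. On the constant-depth complexity of $k$-clique.
\emph{STOC}, 2008.

\bibitem{Ros18} B. Rossman. Formulas versus circuits for small distance
connectivity. \emph{SIAM J. Comput.} 47(5), 2018.

\bibitem{Sip83} M. Sipser. Borel sets and circuit complexity. \emph{STOC},
1983.

\end{thebibliography}

\end{document}
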